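\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{geometry}
\usepackage[breaklinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\HC}{\mathrm{HC}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ndex}{index}

\begin{document}
\title{A short proof of the generalized Veldkamp theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tikaradze extended Veldkamp's description of the center of a modular enveloping
algebra to the reductions modulo $p\gg 0$ of algebraic Lie algebras whose symmetric
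invariants form a polynomial algebra and which have no nontrivial semi-invariants.
We give a short proof, in which invariants are expanded by Taylor's formula.
It needs no degrees of inseparable extensions and no normality criterion.

The first Kac--Weisfeiler conjecture for these Lie algebras, an input of the
original proof, follows as a corollary.
\end{abstract}

\maketitle

\section{Introduction}

In characteristic $p$ an enveloping algebra is finite over its center, and the center
governs much of its representation theory. Let $\g$ be the Lie algebra of a connected
affine algebraic group $G$ over a finitely generated ring $S\subset\mathbb{C}$, and let
$S\to\kk$ be a homomorphism to a field of characteristic $p>0$.
There are two evident sources of central elements in $U(\g_{\kk})$.
The elements $x^p-x^{[p]}$, $x\in\g_{\kk}$, generate the $p$-center $Z_p$, and the
reductions of elements of $Z(U(\g))$ span the Harish-Chandra center $Z_{\HC}$.
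Kac asked whether these two subalgebras generate the center when $p$ is large.
This is true for semisimple $\g$ by Veldkamp's theorem \cite{V}, and false for some
solvable $\g$ of dimension three; see \cite{To,T1}.

The purpose of this note is to give a simpler proof of the following theorem of
Tikaradze \cite[Theorem 1.1]{T1}.
Put $F=\Frac(S)$. A \emph{semi-invariant} is a nonzero $h\in\Sym(\g_F)$ with
$\{x,h\}\in Fh$ for all $x\in\g$, where $\{\,,\}$ is the Kirillov--Kostant bracket; it is
\emph{trivial} if it is invariant. As usual, generators of a graded polynomial algebra are
taken homogeneous, and ``for $p\gg0$'' means ``for every homomorphism $S[1/s]\to\kk$ to a
field of positive characteristic $p$'', where $0\neq s\in S$ is fixed in advance.

\begin{theorem}\label{center}
Suppose that $\g$ has no nontrivial semi-invariants and that
$\Sym(\g)^{\g}=S[f_1,\dots,f_n]$ is a polynomial algebra. Denote by $g_i\in Z(U(\g))$ the
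symmetrization of $f_i$. For $p\gg0$ the center $Z=Z(U(\g_{\kk}))$ has the following
properties.
\begin{enumerate}
\item The monomials $g^{\alpha}=g_1^{\alpha_1}\cdots g_n^{\alpha_n}$, $0\leq\alpha_i<p$,
form a basis of $Z$ over $Z_p$.
\item $Z_{\HC}=U(\g_{\kk})^{G_{\kk}}=\kk[g_1,\dots,g_n]$, a polynomial algebra.
\item Multiplication is an isomorphism $Z_p\otimes_{Z_p\cap Z_{\HC}}Z_{\HC}\to Z$.
\item $Z$ is a complete intersection.
\end{enumerate}
\end{theorem}

The proof in \cite{T1} combines three results: the proof of the first Kac--Weisfeiler
conjecture in large characteristic \cite{T2} (see also \cite{MST}), the linear independence
of the $df_i$ outside codimension two (\cite[Proposition 5.2]{JS}, \cite{PY}), and Serre's
normality criterion. The shortest other route we know is to feed the codimension two result
into a theorem of Skryabin \cite[Theorem 5.4]{Sk} and lift to $U(\g_{\kk})$, as Topley did for
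centralizers \cite{To}. On both routes one first finds the fraction field of
$\Sym(\g_{\kk})^{\g_{\kk}}$ by computing the degree of an inseparable extension, and a second
argument then leads from the field to the ring. For that second step see also
\cite[Theorem 4.4]{Je}.

Here both steps disappear. We carry a single linear statement from characteristic zero to
characteristic $p$: the differential of any invariant $b$ is uniquely of the form
$\sum a_i\,df_i$ with polynomial coefficients $a_i$. The $a_i$ turn out to be invariants again.
So invariants can be differentiated repeatedly with respect to the $f_i$, and Taylor's formula
expands them in the monomials $f^{\alpha}$. Apart from textbook facts, we use only Rosenlicht's
theorem on generic orbits in characteristic zero, which the other routes also need.
None of the results named in the previous paragraph is assumed.

\begin{remark}\label{conventions}
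Neither of our two conventions is spelled out in \cite{T1}, but the theorem is false without
them. Over $S=\mathbb{Z}[t]$ the Heisenberg algebra $[x,y]=tz$ becomes abelian at $t=0$ in every
characteristic, so an element of $S$ must be inverted. If $S$ lies in a number field, this
excludes only finitely many $p$.

Homogeneity does not restrict $\g$. Indeed, if $R=\Sym(\g_F)^{\g_F}$ is a polynomial algebra,
then homogeneous lifts of a basis of $R_+/R_+^2$ generate it freely. It does matter for (1).
Take $G=SL_2\times\mathbb{G}_m$ over $\mathbb{Z}[\sqrt{-1},1/210]$, let $z$ be the standard
generator of the Lie algebra of $\mathbb{G}_m$, and let $c=\sigma_1^2+\sigma_2^2+\sigma_3^2\in\Sym(\g)$,
where the $\sigma_j$ are the Pauli matrices. Then $f_1=z+c^2$ and $f_2=16c+3f_1^2$ freely generate the
invariants. Since $c^m$ is $2m+1$ times the average of $(u\cdot\sigma)^{2m}$ over unit vectors
$u\in\mathbb{R}^3$, its symmetrization acts on the standard module by $2m+1$. Let $z$ act on that
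module by $-5$. Then $g_1$ acts by $-5+5=0$ and $g_2$ by $48+3(25-50+9)=0$. Thus $Z_p[g_1,g_2]$ acts
by the same character on this module and on the trivial one, and so does not contain $z$.
\end{remark}

The order of deduction in \cite{T1} can now be reversed, and we recover a case of the main
result of \cite{MST,T2}.

\begin{cor}\label{KW}
If $\g$ is as in Theorem \ref{center}, then the first Kac--Weisfeiler conjecture holds for
$\g_{\kk}$ for $p\gg0$ and $\kk$ algebraically closed.
\end{cor}

\section{Generic orbits and generic freeness}

This section contains the two classical facts that we need. The index of a Lie algebra
with basis $x_1,\dots,x_N$ over a field is the corank of the matrix $([x_i,x_j])$ over
the fraction field of its symmetric algebra.

\begin{theorem}[Rosenlicht \cite{R}; see {\cite[Section 1]{PY}}]\label{ros}
For the Lie algebra $\g$ of an affine algebraic group over a field $F$ of characteristic zero,
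the field $(\Frac\Sym(\g))^{\g}$ has transcendence degree $\ndex(\g)$ over $F$.
\end{theorem}

\begin{remark}
This is usually stated for algebraically closed $F$. Neither number changes on passing to
$\overline{F}$, because $\Frac\Sym(\g_{\overline F})=(\Frac\Sym(\g))\otimes_F\overline{F}$.
\end{remark}

The second fact is that exactness survives reduction.

\begin{lemma}\label{spread}
Let $A=S[x_1,\dots,x_N]$, and let $0\to P_2\to P_1\to P_0$ be a complex of finite free
$A$-modules which becomes exact after $\otimes_SF$. Then it becomes exact after
$\otimes_S\kk$ for $p\gg0$.
\end{lemma}

\begin{proof}
The homology at $P_2$ and $P_1$ is finitely generated over $A$ and is $S$-torsion, so it vanishes
once an element of $S$ is inverted. By generic freeness \cite[Theorem 14.4]{E}, inverting one
more element makes the cokernel $C$ of $P_1\to P_0$ free over $S$. Now
$0\to P_2\to P_1\to P_0\to C\to0$ is an exact sequence of free $S$-modules.
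It splits over $S$, and so stays exact under any base change.
\end{proof}

\section{The proof of Theorem \ref{center}}

After localizing $S$, we may assume that $G$ is smooth over $S$, that $\g$ has a basis
$x_1,\dots,x_N$, and that the $g_i$ are defined over $S$. Over any base, write $A$ for the symmetric
algebra of $\g$ and $\Omega=\bigoplus_j A\,dx_j$ for its module of differentials. Consider the $A$-linear map
$$\rho:\Omega\to\Hom(\g,A),\qquad \rho(a\,db)(x)=a\{x,b\}.$$
Its matrix is $([x_i,x_j])$, and $b\in A$ is invariant if and only if $\rho(db)=0$.
The Lie algebra acts on $\Omega$ by $x\cdot(a\,db)=\{x,a\}\,db+a\,d\{x,b\}$, and $\rho$ is
equivariant by the Jacobi identity.

The first proposition is known in substance: it is a linear form of
\cite[Proposition 5.2]{JS}, and Ooms and Van den Bergh \cite[Proposition 1.6]{OV} proved that
$\ker\rho$ is free. We give a direct proof. As in those works, which build on ideas going back to
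Knop \cite{Kn}, the point is that an invariant divisor comes from the quotient.

\begin{prop}\label{zero}
Let $\g$ be as in Theorem \ref{center}. Over $F$, the forms $df_1,\dots,df_n$ are a basis of
the $A$-module $\ker\rho$.
\end{prop}

\begin{proof}
Put $R=A^{\g}=F[f_1,\dots,f_n]$ and $K=\Frac(A)$. We start with an observation.
\begin{itemize}
\item[$(*)$] If $hA\neq0$ is a $\g$-stable ideal, then every irreducible factor $q$ of $h$ lies in $R$.
\end{itemize}
Indeed, write $h=q^ec$ with $q\nmid c$. For $x\in\g$, the power $q^e$ divides
$\{x,h\}=eq^{e-1}\{x,q\}c+q^e\{x,c\}$, so $q$ divides $\{x,q\}$. As $\deg\{x,q\}\leq\deg q$,
the element $q$ is a semi-invariant, hence an invariant.

The ideal of denominators $\{a\in A: au\in A\}$ of any $u\in K$ is nonzero and principal, and it is
$\g$-stable if $u$ is invariant. Thus $(*)$ gives $K^{\g}=\Frac(R)$, and by Theorem \ref{ros}
the module $M=\ker\rho$ has rank $n$. In characteristic zero, algebraically independent elements
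of a field have linearly independent differentials. So the $df_i$ are a basis of $M\otimes_AK$.

Let $M_0=\bigoplus_i A\,df_i$ and $I=\{a\in A:aM\subset M_0\}$. Expand finitely many generators of $M$
in the $df_i$. Then $I$ is the intersection of the ideals of denominators of the coefficients,
so $I=hA$ with $h\neq0$. This ideal is $\g$-stable, since $M$ and $M_0$ are. We must show that $h$ is
a constant.

Suppose that $h$ has an irreducible factor $q$; then $q\in R$ by $(*)$. Put $L=\Frac(A/qA)$, and
let $V$ be the $L$-span of the $df_i$ in $\Omega\otimes_AL$. Since $h/q\notin I$, there is
$\omega\in M$ with $h\omega=\sum a_i\,df_i$ and not all $a_i$ divisible by $q$. Reducing modulo $q$
gives $\dim V<n$.

On the other hand, $dq\in V$ because $q\in R$, and $dq\neq0$ in $\Omega\otimes_AL$ because $q$ cannot
divide a nonzero partial derivative of itself. We have $qA\cap R=qR$, so $R/qR$ embeds in $L$, and
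some $n-1$ of the $f_i$ are algebraically independent in $L$. Their differentials are linearly
independent in $\Omega_{L/F}=(\Omega\otimes_AL)/L\,dq$. Hence $\dim V\geq(n-1)+1$, a contradiction.
\end{proof}

The next proposition is the step that replaces the degree count and the normality argument.
The Taylor expansion at the end of its proof is classical (see \cite[Theorem 27.3]{M} for one
derivation), and the statement is close in spirit to Tyc's theorem that a differential basis
is a $p$-basis \cite{Ty}. Put $\Lambda=\{0,\dots,p-1\}^n$.

\begin{prop}\label{taylor}
Let $\kk$ be a perfect field of characteristic $p$, and let $B$ be the common kernel of a set
$\mathfrak{d}$ of derivations of $A=\kk[x_1,\dots,x_N]$. Suppose that $f_1,\dots,f_n\in B$ have
$A$-linearly independent differentials and that $db\in\sum_iA\,df_i$ for all $b\in B$.
Then the monomials $f^{\alpha}$, $\alpha\in\Lambda$, are a basis of $B$ over $A^p=\{a^p:a\in A\}$.
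\end{prop}

\begin{proof}
As the $df_i$ are independent, there are derivations $D_1,\dots,D_n$ of $K=\Frac(A)$ with
$D_if_j=\delta_{ij}$. Let $b\in B$ and write $db=\sum a_i\,df_i$ with $a_i\in A$. Then
$Eb=\sum a_i\,Ef_i$ for every derivation $E$ of $K$. In particular $D_ib=a_i\in A$, and
\emph{a derivation of $K$ that kills $f_1,\dots,f_n$ kills $B$}. This applies to each of
$$[E,D_i]\quad(E\in\mathfrak{d}),\qquad [D_i,D_j],\qquad D_i^p.$$
The first gives $ED_ib=D_iEb=0$, so $D_i$ preserves $B$. The other two show that, on $B$,
the $D_i$ commute and $D_i^p=0$. Moreover, if all the $D_i$ kill $b\in B$, then $db=0$, so $b\in A^p$.

Let $B_m$ consist of the elements of $B$ killed by all $D^{\beta}=D_1^{\beta_1}\cdots D_n^{\beta_n}$
with $|\beta|=m$. Then $B_0=0$, and $B_m=B$ for large $m$, because $D^\beta B=0$ for $\beta\notin\Lambda$.
The $D_i$ are $A^p$-linear, and for $\alpha\in\Lambda$ and $|\beta|\geq|\alpha|$ we have
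$$D^{\beta}f^{\alpha}=\alpha!\,\delta_{\alpha\beta},\qquad \alpha!\neq0 \text{ in }\kk.$$
So if $b\in B_{m+1}$, then $D^{\alpha}b\in A^p$ for $|\alpha|=m$, and
$$b-\sum_{\alpha\in\Lambda,\ |\alpha|=m}\frac{D^{\alpha}b}{\alpha!}\,f^{\alpha}\in B_m.$$
By induction on $m$, the $f^{\alpha}$ span $B$ over $A^p$. They are independent: if
$\sum c_{\alpha}f^{\alpha}=0$ with $c_\alpha\in A^p$, and $|\beta|$ is maximal subject to $c_{\beta}\neq0$,
then applying $D^{\beta}$ gives $\beta!\,c_{\beta}=0$, which is absurd.
\end{proof}

What remains is the standard passage from $\Sym(\g_\kk)$ to $U(\g_\kk)$; compare \cite{To,T1}.

\begin{proof}[Proof of Theorem \ref{center}]
By Proposition \ref{zero} and Lemma \ref{spread}, for $p\gg0$ the complex
\begin{equation}\label{exact}
0\longrightarrow A^{\oplus n}\xrightarrow{(df_1,\dots,df_n)}\Omega\xrightarrow{\ \rho\ }\Hom(\g_\kk,A)
\end{equation}
is exact for $A=\Sym(\g_{\kk})$. Write $U=U(\g_\kk)$. Assertions (1)--(3) are unaffected by extending $\kk$,
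so we first take $\kk$ algebraically closed. The $f_i$ are algebraically independent over $\kk$: by
\eqref{exact}, a relation of least degree would have vanishing partial derivatives, and so would be a
$p$-th power. Proposition \ref{taylor} applies by \eqref{exact}, and gives
\begin{equation}\label{sym}
A^{\g_\kk}=\bigoplus_{\alpha\in\Lambda}A^pf^{\alpha}.
\end{equation}

Recall that $x\mapsto x^p-x^{[p]}$ extends to a $p$-semilinear, $G(\kk)$-equivariant ring isomorphism
$\xi:A\to Z_p$. For homogeneous $a$, the symbol of $\xi(a)$ in the PBW filtration is $a^p$.
The symbol of $g_i$ is $f_i$.

(1) The symbol of an element $u\in Z$ lies in $A^{\g_\kk}$, so it equals $\sum a_{\alpha}^pf^{\alpha}$ with
homogeneous terms of the same degree. Subtracting $\sum\xi(a_{\alpha})g^{\alpha}$ lowers the degree of $u$.
By induction the $g^{\alpha}$ span $Z$ over $Z_p$. The top-degree part of a nontrivial relation among them
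would contradict \eqref{sym}.

(2) Since $G_F$ is connected and $G$ is flat over $S$, the $f_i$ and all elements of $Z(U(\g))$ are
$G$-invariant over $S$. Hence $\kk[f_1,\dots,f_n]\subset A^{G_\kk}$ and
$$\kk[g_1,\dots,g_n]\subset Z_{\HC}\subset U^{G_\kk}.$$
Let $b\in A^{G_\kk}\subset A^{\g_\kk}$ be homogeneous of positive degree, and write
$b=\sum a_{\alpha}^pf^{\alpha}$. The $a_{\alpha}$ are unique, so they are $G_\kk$-invariant and homogeneous,
of smaller degree than $b$. By induction $A^{G_\kk}=\kk[f_1,\dots,f_n]$. Subtracting symbols as before
gives $U^{G_\kk}=\kk[g_1,\dots,g_n]$. The $g_i$ are algebraically independent because their symbols are.

(3) By (2) we have $Z^{G_\kk}=Z_{\HC}$ and $Z_p^{G_\kk}=Z_p\cap Z_{\HC}$. Taking invariants in (1) shows
that the $g^{\alpha}$ are a basis of $Z_{\HC}$ over $Z_p\cap Z_{\HC}$. So the multiplication map sends the
$Z_p$-basis $1\otimes g^{\alpha}$ to the $Z_p$-basis $g^{\alpha}$.

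(4) We have $Z_p\cap Z_{\HC}=\xi(A^{G_\kk})=\kk[\xi(f_1),\dots,\xi(f_n)]$. The elements $\xi(f_i)$ are
defined over the original field, so the two outer terms are equal over that field too, and we now return to it.
By (2), $\xi(f_i)=Q_i(g_1,\dots,g_n)$ for some $Q_i\in\kk[t_1,\dots,t_n]$, and then (3) reads
$$Z\cong Z_p[t_1,\dots,t_n]\big/\big(Q_1(t)-\xi(f_1),\dots,Q_n(t)-\xi(f_n)\big).$$
Here $Z_p$ is a polynomial algebra in $N$ variables, and $\dim Z=N$ by (1). Thus $Z$ is cut out by
$n$ equations in codimension $n$ in affine space.
\end{proof}

\section{Application to the first Kac--Weisfeiler conjecture}

For a restricted Lie algebra $\g_\kk$ over an algebraically closed field, the conjecture predicts that the
largest dimension of a simple module is $p^{(\dim\g_\kk-\ndex(\g_\kk))/2}$. By a theorem of Zassenhaus
\cite{Z}, the square of this largest dimension is the rank of $U(\g_\kk)$ over its center.

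\begin{proof}[Proof of Corollary \ref{KW}]
Over $Z_p$, the algebra $U(\g_\kk)$ has rank $p^N$ by the PBW theorem, and $Z$ has rank $p^n$ by
Theorem \ref{center}. So $U(\g_\kk)$ has rank $p^{N-n}$ over $Z$. Finally, $\ndex(\g_\kk)=n$ by the
exactness of \eqref{exact}.
\end{proof}

\begin{thebibliography}{MST}

\bibitem[E]{E} D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry},
Grad. Texts in Math. 150, Springer, 1995.

\bibitem[Je]{Je} P.~J\k{e}drzejewicz, \emph{A characterization of $p$-bases of rings of constants},
arXiv:1206.3546.

\bibitem[JS]{JS} A.~Joseph, D.~Shafrir, \emph{Polynomiality of invariants, unimodularity and adapted pairs},
Transform. Groups 15 (2010), 851--882.

\bibitem[Kn]{Kn} F.~Knop, \emph{\"Uber die Glattheit von Quotientenabbildungen},
Manuscripta Math. 56 (1986), 419--427.

\bibitem[M]{M} H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

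\bibitem[MST]{MST} B.~Martin, D.~Stewart, A.~Tikaradze, L.~Topley,
\emph{A proof of the first Kac--Weisfeiler conjecture in large characteristics}, arXiv:1810.12632.

\bibitem[OV]{OV} A.~I.~Ooms, M.~Van den Bergh,
\emph{A degree inequality for Lie algebras with a regular Poisson semi-center}, arXiv:0805.1342.

\bibitem[PY]{PY} D.~Panyushev, O.~Yakimova,
\emph{Takiff algebras with polynomial rings of symmetric invariants}, arXiv:1710.03180.

\bibitem[R]{R} M.~Rosenlicht, \emph{Some basic theorems on algebraic groups},
Amer. J. Math. 78 (1956), 401--443.

\bibitem[Sk]{Sk} S.~Skryabin, \emph{Invariants of finite group schemes},
J. London Math. Soc. 65 (2002), 339--360; arXiv:math/0107019.

\bibitem[T1]{T1} A.~Tikaradze, \emph{A generalization of Veldkamp's theorem for a class of Lie algebras},
J. Algebra 579 (2021), 64--72; arXiv:1907.03031.

\bibitem[T2]{T2} A.~Tikaradze, \emph{A simple proof of the first Kac--Weisfeiler conjecture for algebraic
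Lie algebras in large characteristics}, arXiv:1811.10182.

\bibitem[To]{To} L.~Topley, \emph{Invariants of centralisers in positive characteristic},
J. Algebra 399 (2014), 1021--1050.

\bibitem[Ty]{Ty} A.~Tyc, \emph{Differential basis, $p$-basis, and smoothness in characteristic $p>0$},
Proc. Amer. Math. Soc. 103 (1988), 389--394.

\bibitem[V]{V} F.~D.~Veldkamp, \emph{The center of the universal enveloping algebra of a Lie algebra in
characteristic $p$}, Ann. Sci. \'Ecole Norm. Sup. (4) 5 (1972), 217--240.

\bibitem[Z]{Z} H.~Zassenhaus, \emph{The representations of Lie algebras of prime characteristic},
Proc. Glasgow Math. Assoc. 2 (1954), 1--36.

\end{thebibliography}

\end{document}
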